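\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ab}{{(\alpha,\beta)}}
\newcommand{\T}{{\bf T}}
\newcommand{\MM}{{\cal M}}

\begin{document}
\begin{center}
{\LARGE Characterizations of ultraspherical\\[.2cm] and Jacobi multipliers}\\[.4cm]
(Claude. Autonomous unpublished manuscript)
\end{center}

\bigskip
{\bf Abstract.} The $L^p$ multipliers for Jacobi expansions of order $\ab$, $\alpha\ge\beta\ge-1/2$, are characterized by an explicit dyadic condition when $1<p<(4\alpha+4)/(2\alpha+3)$. From this critical index up to $p<2$, the critical index included, it is shown that no dyadic characterization exists. For all $1<p<\infty$ the multipliers are identified with coefficient multipliers of a weighted Hardy space. This sharpens the even--odd decomposition theorem of Gasper and Trebels and settles their problem on shifted Jacobi multipliers.

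\bigskip
{\bf AMS subject classifications.} 33C45, 42A45, 42C10

\section{Introduction}
Gasper and Trebels \cite[Theorem 1.1]{gt} proved that, for $1<p<\infty$, a sequence $\{m_k\}$ is an ultraspherical multiplier exactly when $\{m_{2k}\}$ and $\{m_{2k+1}\}$ are Jacobi multipliers of order $(\alpha,-1/2)$. From this they obtained necessary conditions and sufficient conditions \cite[Corollary 1.2]{gt}, separated by the gap of a Sobolev embedding. For Hankel multipliers in dimension $n$ the corresponding gap was closed by Garrig\'os and Seeger \cite{gs} when $1<p<2n/(n+1)$. Alladi \cite{al} adapted their theorem to zonal functions on the sphere $S^n$, that is, to the order $\alpha=\beta=(n-2)/2$. Our aim is to decide, for all $\alpha\ge\beta\ge-1/2$ and all $1<p<\infty$, whether the Jacobi multipliers can be characterized by a condition on dyadic blocks, and to give the condition whenever they can.

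\medskip\noindent
We follow the notation of \cite{gt}. The space $L^p_\ab$ is formed on $[0,\pi]$ with the measure $(\sin\frac\theta2)^{2\alpha+1}(\cos\frac\theta2)^{2\beta+1}d\theta$. Put $R_k=R_k^\ab=P_k^\ab/P_k^\ab(1)$ and $h_k=h_k^\ab=\|R_k(\cos\theta)\|^{-2}_{L^2_\ab}$. For a sequence $m=\{m_k\}_{k\ge0}$, let $\|m\|_{M^p_\ab}$ be the norm on $L^p_\ab$ of the operator $\sum c_kR_k\mapsto\sum m_kc_kR_k$, defined on polynomials. The theorem of Gasper and Trebels then reads
\begin{equation}\label{GT}
\|m\|_{M^p_{(\alpha,\alpha)}}\approx\|\{m_{2k}\}\|_{M^p_{(\alpha,-1/2)}}+\|\{m_{2k+1}\}\|_{M^p_{(\alpha,-1/2)}},\qquad 1<p<\infty .
\end{equation}
Since $M^p_\ab=M^{p'}_\ab$, $1/p+1/p'=1$, it suffices to treat $1<p\le2$. Set
$$A=(2\alpha+1)\Big(\frac1p-\frac12\Big),\quad B=(2\beta+1)\Big(\frac1p-\frac12\Big),\quad
w(\theta)=\Big|\sin\frac\theta2\Big|^A\Big|\cos\frac\theta2\Big|^B,$$
and $p_\alpha=(4\alpha+4)/(2\alpha+3)$. Then $A\ge B\ge0$, and $p<p_\alpha$ is equivalent to $A>1/p'$. We write $\|\cdot\|_p$ for the norm of $L^p(\T)$, $\T={\bf R}/2\pi{\bf Z}$.

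Fix an even $C^\infty$ function $\eta$ with $0\le\eta\le1$, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. Let $\chi_0=\eta$ and $\chi_j(x)=\eta(2^{-j}x)-\eta(2^{1-j}x)$ for $j\ge1$. Define
\begin{equation}\label{D}
K_j(\theta)=\sum_{k\ge0}\chi_j(k)m_ke^{ik\theta},\qquad
D(m)=\sup_{j\ge0}\,2^{j(A-1/p')}\|wK_j\|_p .
\end{equation}
The constants $C,c>0$, and those implied by $\approx$, depend only on $\alpha,\beta,p,\eta$.

\begin{theorem}\label{main}
Let $\alpha\ge\beta\ge-1/2$ and $1<p\le2$.
\begin{itemize}
\item[a)] For every finite sequence $\{c_k\}$,
$$\Big\|\sum_{k\ge0}c_kh_k^{1/2}R_k(\cos\theta)\Big\|_{L^p_\ab}\approx\Big\|w(\theta)\sum_{k\ge0}c_ke^{ik\theta}\Big\|_p .$$
\item[b)] If $p<p_\alpha$, then for every sequence $m$
$$\|m\|_{M^p_\ab}\approx D(m)\approx\sup_j\|\chi_jm\|_{M^p_\ab}.$$
\item[c)] If $p_\alpha\le p<2$, there is a bounded sequence $m\notin M^p_\ab$ with $\sup_j\|\chi_jm\|_{M^p_\ab}<\infty$. Moreover, there is no choice of norms $\|\cdot\|_{X_j}$ for which
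$$M^p_\ab=\{m:\ \sup\nolimits_j\|\chi_jm\|_{X_j}<\infty\}.$$
\end{itemize}
\end{theorem}

\noindent
As $M^2_\ab=l^\infty$, a dyadic characterization therefore exists if and only if $p=2$ or $|1/p-1/2|>1/(4\alpha+4)$. For the other exponents we have no explicit criterion. Theorem \ref{embed} will show that any such criterion would also describe the classical Fourier multipliers of $L^p(\T)$.

Theorem \ref{main} leads to the following stronger forms of (\ref{GT}).

\begin{corollary}\label{cor}
Let $\alpha\ge\beta\ge-1/2$.
\begin{itemize}
\item[a)] If $1<p<\infty$, then $\ \sup_{n\ge0}\|\{m_{k+n}\}_k\|_{M^p_\ab}\le C\|m\|_{M^p_\ab}$.
\item[b)] If $1<p<\infty$, then $\ \|m\|_{M^p_{(\alpha,\alpha)}}\approx\sup_{n\ge0}\|\{m_{2k+n}\}_k\|_{M^p_{(\alpha,-1/2)}}$.
\item[c)] If $1<p<p_\alpha$, then, uniformly in the even integers $q\ge2$ and in $n\ge0$,
$$\|\{m_{qk+n}\}_k\|_{M^p_{(\alpha,-1/2)}}\le C\|m\|_{M^p_\ab}.$$
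This uniform estimate is false if $\alpha>-1/2$ and $p_\alpha<p<2$.
\end{itemize}
\end{corollary}

\noindent
{\bf Remarks} 1. Gasper and Trebels \cite{prob} observed that Corollary \ref{cor} a) holds for $p_\alpha<p<p_\alpha'$ and asked whether this range can be enlarged.

\medskip\noindent
2. For $\alpha=\beta$ the difference operator $\Delta_2^A$ of \cite{gt} has a symbol of modulus $|2\sin\theta|^A$. Hence $\|wK_j\|_p$ is a constant multiple of $\|\sum_{k\in{\bf Z}}\Delta_2^A(\chi_jm)_ke^{ik\theta}\|_p$. Estimating this from below by the Hausdorff--Young inequality gives the necessary condition of \cite[Corollary 1.2]{gt}, in smoothly localized form. Estimating it from above by H\"older's inequality and Parseval's formula gives the sufficient one.

\medskip\noindent
3. For $\alpha=\beta=(n-2)/2$ a characterization as in Theorem \ref{main} b) is due to Alladi \cite{al}. The form of $D(m)$, and the separation into a singular integral and a Hardy type part in Sec.~3, come from \cite{gs}. The easier half of Theorem \ref{main} a) is essentially the transplantation step in \cite[Sec.~3]{gt}. For related connections between Jacobi series and Hardy spaces see Muckenhoupt and Stein \cite{ms} and Miyachi \cite{mi}. For $\alpha=-1/2$, part c) is a classical phenomenon, see Littman, McCarthy and Rivi\`ere \cite{lmr}. Our example starts from their idea of attaching different translations to lacunary frequency blocks.

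\medskip\noindent
4. The proofs of Theorem \ref{main} a), b) apply without change to the weighted spaces $L^p_{(a,b)}$ of \cite{gt}, $1<p\le2$. One takes $A=(2a+1)/p-\alpha-1/2$ and $B=(2b+1)/p-\beta-1/2$, and assumes $0\le B\le A<\alpha+1/2+1/p'$ and $B<\beta+1/2+1/p'$. The hypothesis in b) is then $A>1/p'$.

\section{Proof of Theorem 1.1 a)}
A polynomial $F(z)=\sum_{k\ge0}c_kz^k$ is identified with the function $F(e^{i\theta})$ on $\T$. We put $T_mF=\sum m_kc_kz^k$ and let $\|m\|_w$ be the least constant in $\|wT_mF\|_p\le C\|wF\|_p$. Part a) implies
\begin{equation}\label{model}
\|m\|_{M^p_\ab}\approx\|m\|_w .
\end{equation}

Integrals and convolutions on $\T$ refer to normalized measure, $|t|$ is the distance from $t$ to $2\pi{\bf Z}$, and $\MM$ is the Hardy--Littlewood maximal operator. Let $\tilde\chi_j=\chi_{j-1}+\chi_j+\chi_{j+1}$, with $\chi_{-1}=0$. Let $S_j,\tilde S_j$ be the Fourier multiplier operators with symbols $\chi_j,\tilde\chi_j$, so that $\tilde S_jS_j=S_j$. Put
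$$d(\theta)={\rm dist}(\theta,\pi{\bf Z}),\qquad\delta_j=1+2^jd,\qquad P_j(t)=2^j(1+2^j|t|)^{-2},$$
$$w_j(\theta)=\Big(2^{-j}+\Big|\sin\frac\theta2\Big|\Big)^A\Big(2^{-j}+\Big|\cos\frac\theta2\Big|\Big)^B .$$
Then $P_j*P_j\le CP_j$, $\ P_j*|g|\le C\MM g$, $\ w\le w_j\approx w_{j+1}$, and
\begin{equation}\label{wj}
w_j\ge c(2^{-j}+d)^A,\qquad w_j(x)\le(1+2^j|x-t|)^{A+B}w_j(t).
\end{equation}
Call $\psi(t)=\sum_{k\in{\bf Z}}\sigma(k)e^{ikt}$ a {\it kernel of order $j$} if $\sigma$ is supported in $[-2^{j+3},2^{j+3}]$ and $|\sigma^{(r)}|\le C_r2^{-jr}$ for all $r\ge0$. Summation by parts gives $|\psi(t)|\le C_L2^j(1+2^j|t|)^{-L}$ for every $L$. Hence, by (\ref{wj}),
\begin{equation}\label{ker}
w_j|\psi*g|\le CP_j*(w_j|g|).
\end{equation}

Let $u(z)=(1-z)^A(1+z)^B$, $r_j=\exp(-2^{-j})$ and $u_j(t)=u(r_je^{it})$. Then $|u_j|\approx w_j$, and $|u|=2^{A+B}w$ on $\T$. Suppose $G$ is holomorphic in the disc and continuous on its closure. The Poisson formula gives $|G(r_j\,\cdot)|\le CP_j*|G|$. Also $\psi*G=\psi^\circ*G(r_j\,\cdot)$, where $\psi^\circ$ is the kernel of order $j$ with symbol $\sigma(x)r_j^{-x}$. Taking $\sigma(x)=\eta(2^{-j-2}x)$ in (\ref{ker}), first with $\psi$ and then with $\psi^\circ$, we find for polynomials $F$ of degree at most $2^{j+2}$ that $w_j|F|\le CP_j*(w_j|F|)$ and $w_j|F|\le CP_j*|uF|$. Thus
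\begin{equation}\label{deg}
w_j|F|\le CP_j*(w_j|F|),\qquad\|w_jF\|_p\le C\|wF\|_p\qquad(\deg F\le2^{j+2}).
\end{equation}

The next lemma is a variant of the Littlewood--Paley theory of weighted Hardy spaces (cf.\ \cite{st}). We give a direct proof.

\begin{lemma}\label{LP}
a) For every polynomial $F$,
$$\|wF\|_p\approx\Big\|\Big(\sum_j|w_jS_jF|^2\Big)^{1/2}\Big\|_p\approx\Big\|\Big(\sum_j|w_j\tilde S_jF|^2\Big)^{1/2}\Big\|_p .$$
b) If $|\sigma^{(r)}(x)|\le C_r(1+|x|)^{-r}$ on ${\bf R}$ for all $r\ge0$, then $\|\{\sigma(k)\}\|_w$ is bounded in terms of the $C_r$.
\end{lemma}

\noindent
{\bf Proof.} The operator $Eh=\sum_j\delta_j^{-1}P_j*|h|$ is bounded on $L^s(\T)$ for $1<s<\infty$. Indeed, at a point $x$ the terms with $2^jd(x)\ge1$ add up to at most $C\MM h(x)$. The other terms have the kernel
$$\sum_{2^j<1/d(x)}\delta_j(x)^{-1}P_j(x-t)\le\frac C{d(x)+|x-t|}\le\frac C{d(x)+d(t)},$$
to which Hilbert's inequality applies. Next we claim that
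\begin{equation}\label{ratio}
\Big|\frac{u_j(x)}{u_j(t)}-1\Big|+\Big|\frac{w(t)}{w_j(x)}-1\Big|\le C\delta_j(x)^{-1}(1+2^j|x-t|)^{A+B+1}.
\end{equation}
If $d(x)\le2^{-j}$ or $d(x)\le2|x-t|$, then $\delta_j(x)\le2(1+2^j|x-t|)$, and (\ref{ratio}) follows from (\ref{wj}). Otherwise the logarithmic derivatives of $u_j$ and $w$ are $O(1/d(x))$ between $x$ and $t$, and $\log(w_j(x)/w(x))=O(2^{-j}/d(x))$. The left side is then $O((2^{-j}+|x-t|)/d(x))$, which proves the claim.

Let $H=uF$, and let $\psi_j$ be the kernel of $S_j$. Then
$$u_j(x)S_jF(x)-S_jH(x)=\int\psi_j^\circ(x-t)\Big(\frac{u_j(x)}{u_j(t)}-1\Big)H(r_je^{it})\,dt .$$
By (\ref{ratio}), $\sum_j|u_jS_jF-S_jH|\le C\,EH$. The classical Littlewood--Paley inequality for $H$ now bounds the first square function by $C\|H\|_p\le C\|wF\|_p$. Since $w_j\approx w_{j+1}$, the second square function is dominated by the first.

For the converse let $h\in L^{p'}(\T)$. The other half of (\ref{ratio}) gives
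$$\sum_j|w_j^{-1}\tilde S_j(wh)-\tilde S_jh|\le C\,Eh,\quad\hbox{so}\quad\Big\|\Big(\sum_j|w_j^{-1}\tilde S_j(wh)|^2\Big)^{1/2}\Big\|_{p'}\le C\|h\|_{p'} .$$
Now apply the Cauchy--Schwarz and H\"older inequalities to
$$\int wF\bar h=\sum_j\int w_jS_jF\cdot\overline{w_j^{-1}\tilde S_j(wh)} .$$
This bounds $\|wF\|_p$ by the first square function. Interchanging $S_j$ and $\tilde S_j$ bounds it by the second.

In b), $\sigma\tilde\chi_j$ is the symbol of a kernel of order $j$. So $w_j|S_jT_\sigma F|\le C\MM(w_jS_jF)$ by (\ref{ker}). Part a) and the Fefferman--Stein inequality \cite{fs} finish the proof.

\bigskip\noindent
We turn to Theorem \ref{main} a). Let
$$\phi_k^\ab(\theta)=h_k^{1/2}R_k(\cos\theta)\Big(\sin\frac\theta2\Big)^{\alpha+1/2}\Big(\cos\frac\theta2\Big)^{\beta+1/2}.$$
The left side in a) equals $\|w\sum c_k\phi_k^\ab\|_{L^p(0,\pi)}$. We use the following case of Muckenhoupt's transplantation theorem \cite[Theorem 1.14 and Corollary 17.11]{mu}; see also \cite{cns}. {\it Let $\alpha_i,\beta_i\ge-1/2$ for $i=1,2$, and suppose that
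$$-\alpha_2-\tfrac12-\tfrac1p<A<\alpha_1+\tfrac12+\tfrac1{p'},\qquad-\beta_2-\tfrac12-\tfrac1p<B<\beta_1+\tfrac12+\tfrac1{p'} .$$
Then, for finite sums,}
\begin{equation}\label{muck}
\Big\|w\sum c_k\phi_k^{(\alpha_2,\beta_2)}\Big\|_{L^p(0,\pi)}\le C\Big\|w\sum c_k\phi_k^{(\alpha_1,\beta_1)}\Big\|_{L^p(0,\pi)} .
\end{equation}
The lower restrictions always hold here, because $A,B\ge0$. The upper ones hold for $(\alpha_1,\beta_1)=\ab$. By \cite[(4.1.8)]{sz}, the functions $\phi_k^{(-1/2,1/2)}$ and $\phi_k^{(1/2,-1/2)}$ are $\sqrt{2/\pi}\cos(k+\frac12)\theta$ and $\sqrt{2/\pi}\sin(k+\frac12)\theta$. Two applications of (\ref{muck}) therefore bound $\|wF\|_p$, where $F=\sum c_kz^k$, by the left side in a).

For the opposite inequality fix an integer $n>A$ and put $\gamma=n-1/2$. By (\ref{muck}) it suffices to show that $f=\sum c_k\phi_k^{(\gamma,\gamma)}$ satisfies $\|wf\|_{L^p(0,\pi)}\le C\|wF\|_p$. By \cite[(4.3.3), (4.10.3)]{sz}, $h_k^{(\gamma,\gamma)}$ is a constant multiple of $(k+n)(k+1)_{2n-1}$, and
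$$R_k^{(\gamma,\gamma)}(\cos\theta)=C\int_{-1}^1(\cos\theta+it\sin\theta)^k(1-t^2)^{n-1}dt .$$
The sequence $\rho_k=((k+n)(k+1)_{2n-1})^{1/2}/(k+1)_n$ is covered by Lemma \ref{LP} b). So $G=z^nT_\rho F$ satisfies $\|wG\|_p\le C\|wF\|_p$. Since $(d/dz)^nz^{k+n}=(k+1)_nz^k$,
$$f(\theta)=C\sin^n\theta\int_{-1}^1G^{(n)}(\cos\theta+it\sin\theta)(1-t^2)^{n-1}dt .$$
After $n$ integrations by parts this becomes
$$f(\theta)=a_+G(e^{i\theta})+a_-G(e^{-i\theta})+\int_{-1}^1G(\cos\theta+it\sin\theta)Q(t)\,dt,$$
where the numbers $a_\pm$ and the polynomial $Q$ depend only on $n$.

Let $0<\theta\le\pi/2$, and replace $[-1,1]$ by the polygon with vertices $-1,\ i/2,\ 1$. The argument of $G$ then runs through the points
$$z=(1-\tau)e^{\pm i\theta}+\tau\zeta,\qquad0\le\tau\le1,\qquad\zeta=\cos\theta-\tfrac12\sin\theta .$$
As $1-|\zeta|\ge\theta/\pi$, these points satisfy
$$1-|z|\ge\tau\theta/\pi,\quad|z-e^{\pm i\theta}|\le2\tau\theta,\quad|{\rm Im}\,z|=(1-\tau)\sin\theta,\quad{\rm Re}\,z\ge-1/2 .$$
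So $z$ lies in a nontangential region of fixed aperture at $e^{\pm i\theta}$. Moreover $|1-z|\ge c\theta$ and $|1+z|\ge1/2$, whence $|u(z)|\ge cw(\theta)$. The nontangential maximal function of $uG$ is dominated by $\MM(uG)$, and therefore
$$w(\theta)|f(\theta)|\le C\big(\MM(uG)(\theta)+\MM(uG)(-\theta)\big).$$
For $\pi/2\le\theta<\pi$ the vertex $-i/2$ gives the same bound. The maximal theorem completes the proof of part a).

\bigskip\noindent
{\bf Proof of Corollary \ref{cor} a), b).} By duality let $p\le2$. Multiplication by $z^n$ preserves $\|wF\|_p$, and $T_m(z^nF)=z^nT_{\{m_{k+n}\}}F$. So a) follows from (\ref{model}).

If $\alpha=\beta$, then $w=|\frac12\sin\theta|^A$ is invariant under $z\mapsto-z$. Writing $F(z)=F_0(z^2)+zF_1(z^2)$, we get
$$\|wF\|_p\approx\big\||\sin\tfrac\theta2|^AF_0\big\|_p+\big\||\sin\tfrac\theta2|^AF_1\big\|_p .$$
The weight on the right belongs to the order $(\alpha,-1/2)$. This recovers (\ref{GT}), and together with a) it gives b).

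\section{Necessary and sufficient conditions for Jacobi multipliers}
We prove Theorem \ref{main} b). The polynomial $F=\sum_{k\ge0}\tilde\chi_j(k)z^k$ is a kernel of order $j$, so $\|wF\|_p\le C2^{j(1/p'-A)}$. Since $K_j=T_{\chi_jm}F$, this and Lemma \ref{LP} b) give, for every $1<p\le2$,
\begin{equation}\label{nec}
D(m)\le C\sup_j\|\chi_jm\|_w\le C\|m\|_w .
\end{equation}
It remains to show that $\|m\|_w\le CD(m)$ when $A>1/p'$. The interaction of the endpoints $0$ and $\pi$ is handled by the following inequality.

\begin{lemma}\label{weight}
The functions $v_j=2^{jA}w_j$ satisfy
$$v_j(y+t)\le Cv_j(y)v_j(t)\big(\delta_j(y)^{-A}+\delta_j(t)^{-A}\big).$$
\end{lemma}

\noindent
{\bf Proof.} By symmetry assume $d(y)\le d(t)$. Both factors $2^{-j}+|\sin\frac t2|$ and $2^{-j}+|\cos\frac t2|$ are at least $2^{-j}+d(t)/\pi$. They therefore grow by at most a constant factor when $t$ is moved by at most $d(t)$.

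If $|y|\le\pi/2$, this shows that $v_j(y+t)\le Cv_j(t)$, while $v_j(y)\delta_j(y)^{-A}\approx1$. If $|y-\pi|\le\pi/2$, it shows that
$$v_j(y+t)\le Cv_j(t+\pi)=Cv_j(t)\Big(\frac{2^{-j}+|\cos\frac t2|}{2^{-j}+|\sin\frac t2|}\Big)^{A-B}\le Cv_j(t)\Big(\frac{2^j}{\delta_j(y)}\Big)^{A-B},$$
while $v_j(y)\delta_j(y)^{-A}\approx(2^j/\delta_j(y))^{A-B}$. This proves the lemma.

\bigskip\noindent
Let $D=D(m)<\infty$, and let $F$ be a polynomial. Put
$$V_j=v_j|K_j|,\quad U_j=\delta_j^{-A}V_j,\quad g_j=w_j|\tilde S_jF|,\quad g=\Big(\sum_jg_j^2\Big)^{1/2}.$$
By (\ref{deg}) and Lemma \ref{LP},
$$\|V_j\|_p\le CD\,2^{j/p'},\qquad g_j\le CP_j*g_j,\qquad\|g\|_p\le C\|wF\|_p .$$
Since $S_jT_mF=K_j*\tilde S_jF$, Lemma \ref{weight} yields
\begin{equation}\label{split}
w_j|S_jT_mF|\le C\,V_j*(\delta_j^{-A}g)+C\,U_j*g_j .
\end{equation}
By Lemma \ref{LP} it suffices to bound the $L^p(l^2)$ norm of each term on the right by $CD\|g\|_p$. Fix $0<\varepsilon<\min\{1/p',A-1/p'\}$, and put $e_j=\min\{2^jd,(2^jd)^{-1}\}^\varepsilon$. Then
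\begin{equation}\label{eps}
\sum_je_j^p\le C,\qquad\|\delta_j^{\varepsilon-A}\|_{p'}+\|\delta_j^{-A}/e_j\|_{p'}\le C2^{-j/p'} .
\end{equation}

For the first term, the inequalities of Young and H\"older give
$$\|V_j*(\delta_j^{-A}g)\|_p\le\|V_j\|_p\,\|\delta_j^{-A}/e_j\|_{p'}\,\|e_jg\|_p\le CD\|e_jg\|_p .$$
Because $p\le2$, the $p$-th power of its $L^p(l^2)$ norm is at most
$$CD^p\sum_j\|e_jg\|_p^p\le CD^p\|g\|_p^p .$$

For the second term, H\"older's inequality and (\ref{eps}) give $\int U_j\delta_j^\varepsilon\le CD$. Write $U_j=U_j^0+U_j^1(\cdot-\pi)$ with $U_j^0,U_j^1\ge0$ supported in $[-\pi/2,\pi/2]$. Translation by $\pi$ preserves the $L^p(l^2)$ norm, and $g_j\le CP_j*g_j$. So it is enough to estimate $\{W_j*g_j\}$, where $W_j=U_j^\nu*P_j$ and $\nu=0$ or $1$. As $\varepsilon<1$,
$$\int W_j(t)(1+2^j|t|)^\varepsilon dt\le CD,\qquad\|W_j'\|_1\le CD\,2^j .$$
The map $\{g_j\}\mapsto\{W_j*g_j\}$ therefore has norm at most $CD$ on $L^2(l^2)$. Its kernel satisfies H\"ormander's condition, since
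$$\sum_j\int_{|t|>2|h|}|W_j(t-h)-W_j(t)|\,dt\le CD\sum_j\min\{2^j|h|,(2^j|h|)^{-\varepsilon}\}\le CD .$$
By the Calder\'on--Zygmund theorem for Hilbert space valued functions \cite{bcp}, these two bounds imply that its norm on $L^p(l^2)$ is at most $CD$. This proves Theorem \ref{main} b).

\bigskip\noindent
{\bf Proof of the estimate in Corollary \ref{cor} c).} By part a) of the corollary we may take $n=0$. Let $K_j^*$ be the kernels (\ref{D}) of the sequence $\{m_{qk}\}$. By Theorem \ref{main} b) for the order $(\alpha,-1/2)$, we must show that
\begin{equation}\label{goal}
\big\||2^j\theta|^AK_j^*\big\|_p\le C2^{j/p'}\|m\|_w .
\end{equation}
For $j=0$ this follows from $\|m\|_\infty\le\|m\|_w$. For $j\ge1$ put $N=q2^j$ and $K(t)=\sum_{k\ge0}\chi_j(k/q)m_ke^{ikt}$. Testing $T_m$ on $\sum_{k\ge0}\chi_j(k/q)z^k$, and using (\ref{wj}) and (\ref{deg}), we find
$$\|(1+Nd)^AK\|_p\le CN^{1/p'}\|m\|_w .$$
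Now $K_j^*(qt)=q^{-1}\sum_{l=0}^{q-1}K(t_l)$ with $t_l=t+2\pi l/q$. Let $|t|\le\pi/q$. Since $q$ is even and $Ap'>1$,
$$\sum_l(1+Nd(t_l))^{-Ap'}\le2(1+N|t|)^{-Ap'}+C\sum_{\nu\ge1}(2^j\nu)^{-Ap'}\le C(1+N|t|)^{-Ap'} .$$
H\"older's inequality gives
$$|Nt|^{Ap}|K_j^*(qt)|^p\le Cq^{-p}\sum_l(1+Nd(t_l))^{Ap}|K(t_l)|^p .$$
Integration over $|t|\le\pi/q$ bounds the $p$-th power of the left side of (\ref{goal}) by $Cq^{1-p}N^{p-1}\|m\|_w^p=C2^{j(p-1)}\|m\|_w^p$, as required.

\section{Multipliers beyond the critical index}
In this section $1<p<2$ and $p\ge p_\alpha$, that is, $A\le1/p'$. The letter $J$ denotes a large integer. At the critical index we use the trigonometric polynomial
$$\Phi_J(\theta)=\frac1J\sum_{\nu=J+1}^{2J}\ \sum_{k\in{\bf Z}}\eta(2^{-\nu}k)e^{ik\theta}.$$
Its degree is less than $2^{2J+1}$, and its coefficients equal $1$ for $|k|\le2J$. Also $|\Phi_J|\le CJ^{-1}\sum_{\nu\le2J}P_\nu\le CJ^{-1}(4^{-J}+|\theta|)^{-1}$. Hence
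\begin{equation}\label{log}
|w_{2J}(\theta)\Phi_J(\theta)|^p\le CJ^{-p}(4^{-J}+|\theta|)^{-1}\qquad\hbox{if }A=1/p' .
\end{equation}

\medskip\noindent
{\bf Proof of Theorem \ref{main} c).} We construct finitely supported sequences $m$ with
\begin{equation}\label{gain}
\|m\|_w\ge cJ^{1/p-1/2}\sup_j\|\chi_jm\|_w .
\end{equation}
Let $\kappa(\theta)=\sum_{k\in{\bf Z}}\eta(k/J)e^{ik\theta}$. Then $\|\kappa\|_1\le C$, $\|\kappa\|_p\le CJ^{1/p'}$, and $\kappa(\theta)\ge J$ for $|\theta|\le1/(2J)$. For $1\le l\le J$ put $j_l=4J+4l$, $N_l=2^{j_l}$ and $t_l=1+l/J$. Define
$$m_k=\sum_{l=1}^J\eta\Big(\frac{k-N_l}J\Big)e^{-i(k-N_l)t_l},\qquad
\Lambda=\begin{cases}J^A,&A<1/p',\\ J^{2/p'},&A=1/p'.\end{cases}$$

We first bound the dyadic pieces. If $\chi_jm\ne0$, then $|j-j_l|\le1$ for exactly one $l$; in particular $j\le8J+1$. For a polynomial $G$ we then have $|T_{\chi_jm}G|\le|\kappa(\cdot-t_l)|*|S_jG|$. Split $S_jG$ according to whether $d>1/J$ or $d\le1/J$. Using $w\le1$, Young's and H\"older's inequalities, (\ref{wj}) and Lemma \ref{LP}, we obtain
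\begin{align*}
\|wT_{\chi_jm}G\|_p&\le\|\kappa\|_1\|S_jG\|_{L^p(d>1/J)}+\|\kappa\|_p\|S_jG\|_{L^1(d\le1/J)}\\
&\le C\Big(J^A+J^{1/p'}\|(2^{-j}+d)^{-A}\|_{L^{p'}(d\le1/J)}\Big)\|w_jS_jG\|_p\le C\Lambda\|wG\|_p .
\end{align*}
Thus $\sup_j\|\chi_jm\|_w\le C\Lambda$.

To bound $\|m\|_w$ from below, let $\Phi=\sum_{k\in{\bf Z}}\eta(k/(2J))e^{ik\theta}$ if $A<1/p'$, and let $\Phi=\Phi_J$ if $A=1/p'$. In both cases the coefficients of $\Phi$ equal $1$ for $|k|\le2J$, and
$$\|w_{2J}\Phi\|_p\le CJ^{1/p'}/\Lambda .$$
In the first case this follows from the rapid decay of $\Phi$, and in the second from (\ref{log}). Put $F=\Phi\sum_le^{iN_l\theta}$. Its $l$-th summand has frequencies in $(N_l/2,2N_l)$, so $F$ is a polynomial in $z$. At most $3J$ of the functions $S_jF$ are nonzero. Each of them involves only one summand and has $j\ge2J$, so $w_j|S_jF|\le C\MM(w_{2J}\Phi)$ by (\ref{ker}). Lemma \ref{LP} gives
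$$\|wF\|_p\le CJ^{1/2+1/p'}/\Lambda .$$
On the other hand $\tilde S_{j_l}T_mF=e^{iN_l\theta}\kappa(\theta-t_l)$. The intervals $|\theta-t_l|<1/(2J)$ are disjoint, have total length $1$, and lie in $[1,5/2]$, where $w\approx1$. So $\|wT_mF\|_p\ge cJ$ by Lemma \ref{LP}. Hence $\|m\|_w\ge cJ^{1/p-1/2}\Lambda$, which proves (\ref{gain}).

The sequences with $\sup_j\|\chi_jm\|_w<\infty$ form a Banach space $Y\subset l^\infty$. By (\ref{gain}) and the closed graph theorem, $Y$ is not contained in $M^p_\ab$. This is the first assertion of c).

Suppose now that norms $\|\cdot\|_{X_j}$ as in the second assertion existed. The closed graph theorem would give $\sup_j\|\chi_jm\|_{X_j}\le C'\|m\|_w$ with some constant $C'$. Applying this to $\tilde\chi_jm$, with $m\in Y$, we would get $\sup_j\|\chi_jm\|_{X_j}\le C'\sup_j\|\tilde\chi_jm\|_w<\infty$. Then $Y\subset M^p_\ab$, a contradiction. Theorem \ref{main} is proved.

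\bigskip\noindent
Next we show that in this range the Jacobi multiplier problem contains the classical one. Write $\|\lambda\|_{M^p(\T)}$ for the Fourier multiplier norm on $L^p(\T)$. This norm is invariant under shifts and is determined by the finitely supported Fej\'er truncations of $\lambda$. It is thus no restriction to consider finite sequences supported in $\{1,2,\dots\}$.

\begin{theorem}\label{embed}
Let $\alpha\ge\beta\ge-1/2$, $1<p<2$ and $p\ge p_\alpha$. Let $\lambda$ be supported in $\{1,\dots,n_0\}$, and put $L=2^{2J+1}$. Define $m^J_{nL}=\lambda_n$, and $m^J_k=0$ if $L$ does not divide $k$. Let $\gamma_J=1$ if $p>p_\alpha$, and $\gamma_J=J^{1/p'}$ if $p=p_\alpha$. Then, for $J\ge J_0(n_0)$,
$$\|m^J\|_{M^p_\ab}\approx\gamma_J\|\lambda\|_{M^p(\T)},$$
with constants independent of $\lambda$, $n_0$ and $J$.
\end{theorem}

\noindent
{\bf Proof.} Choose $j$ with $n_0L\le2^j<2n_0L$. For the upper bound, Lemma \ref{LP} b) with $\sigma=\eta(2^{-j}\cdot)$ allows us to assume $\deg F\le2^{j+1}$. Define $G$ by $G(L\theta)=L^{-1}\sum_{l=0}^{L-1}F(\theta_l)$, where $\theta_l=\theta+2\pi l/L$. Then $T_{m^J}F(\theta)=(T_\lambda G)(L\theta)$. By (\ref{wj}), for $J\ge J_0(n_0)$,
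$$\frac1L\sum_lw_j(\theta_l)^{-p'}\le C\Big(n_0L^{Ap'-1}+\frac1L\sum_{\nu=1}^L(\nu/L)^{-Ap'}\Big)\le C\gamma_J^{p'} .$$
H\"older's inequality and (\ref{deg}) give $\|G\|_p\le C\gamma_J\|w_jF\|_p\le C\gamma_J\|wF\|_p$. Since $w\le1$, the upper bound follows.

For the lower bound, M.~Riesz's projection theorem provides a polynomial $G$ with $G|_{z=0}=0$, $\|G\|_p=1$ and $\|T_\lambda G\|_p\ge c\|\lambda\|_{M^p(\T)}$. Put $F(\theta)=\Phi(\theta)G(L\theta)$, where $\Phi=1$ if $p>p_\alpha$ and $\Phi=\Phi_J$ if $p=p_\alpha$. Since $\Phi$ has degree less than $L$ and mean value $1$, $F$ is a polynomial in $z$ and $T_{m^J}F(\theta)=(T_\lambda G)(L\theta)$. Integrating over $[\pi/4,3\pi/4]$, we get $\|wT_{m^J}F\|_p\ge c\|T_\lambda G\|_p$. Finally, let $I$ run through the $L$ periods of $G(L\theta)$. Then
$$\|wF\|_p^p\le L^{-1}\sum_I\sup_I|w\Phi|^p\le C\gamma_J^{-p},$$
where (\ref{log}) is used if $p=p_\alpha$. This proves the theorem.

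\bigskip\noindent
{\bf Proof of the last assertion of Corollary \ref{cor} c).} Let $\alpha>-1/2$ and $p_\alpha<p<2$. Apply the uniform estimate to $m^J$ with $q=L$ and $n=0$. By Theorem \ref{embed} it would imply $\|\lambda\|_{M^p_{(\alpha,-1/2)}}\le C\|\lambda\|_{M^p(\T)}$. For $\lambda_k=i^k\chi_j(k)$, $k\ge1$, the right side is bounded in $j$. But the $j$-th kernel of $\lambda$ has modulus at least $c2^j$ on an interval of length $c2^{-j}$ about $-\pi/2$. So by (\ref{nec}) the left side is at least $c2^{jA}$, and $A>0$.

\bigskip\noindent
{\bf Remark} 5. Neither (\ref{GT}) nor Corollary \ref{cor} b) extends to $p=1$. By Gegenbauer's product formula, $m_k=R_k^{(\alpha,\alpha)}(\cos\frac\pi4)$ belongs to $M^1_{(\alpha,\alpha)}$. Suppose that $\{m_{2k+1}\}\in M^1_{(\alpha,-1/2)}$. Since the Poisson kernel is positive, the functions
$$f_r(\theta)=\sum_kr^km_{2k+1}h_k^{(\alpha,-1/2)}R_k^{(\alpha,-1/2)}(\cos\theta),\qquad0<r<1,$$
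would be bounded in $L^1_{(\alpha,-1/2)}$. Darboux's formula \cite[Theorem 8.21.8]{sz} gives, for $|t|\le1/2$ and a function $a(t)\approx1$,
$$f_r(\tfrac\pi2+t)=a(t)\,{\rm Re}\,\frac{e^{i((2\alpha+1)t-\pi)/4}}{1-re^{it}}+O\Big(\log\frac2{1-r}\Big).$$
For $r$ near $1$ the modulus is at least $c/t$ on $C(1-r)\le t\le(1-r)^{1/2}$. The norms of $f_r$ are therefore unbounded.

\begin{thebibliography}{99}
\bibitem{al} S. Alladi, A multiplier theorem for ultraspherical polynomials, Studia Math. 247 (2019), 1--43.
\bibitem{bcp} A. Benedek, A. P. Calder\'on and R. Panzone, Convolution operators on Banach space valued functions, Proc. Nat. Acad. Sci. USA 48 (1962), 356--365.
\bibitem{cns} \'O. Ciaurri, A. Nowak and K. Stempak, Jacobi transplantation revisited, Math. Z. 257 (2007), 355--380.
\bibitem{fs} C. Fefferman and E. M. Stein, Some maximal inequalities, Amer. J. Math. 93 (1971), 107--115.
\bibitem{gs} G. Garrig\'os and A. Seeger, Characterizations of Hankel multipliers, Math. Ann. 342 (2008), 31--68.
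\bibitem{gt} G. Gasper and W. Trebels, Ultraspherical multipliers revisited, arXiv:math/9504216 (1995).
\bibitem{prob} G. Gasper and W. Trebels, Problem 19: Uniform bounds for shifted Jacobi multiplier sequences, SIAM Activity Group on Orthogonal Polynomials and Special Functions Newsletter 8, no.~3 (1998), 11--12.
\bibitem{lmr} W. Littman, C. McCarthy and N. Rivi\`ere, $L^p$-multiplier theorems, Studia Math. 30 (1968), 193--217.
\bibitem{mi} A. Miyachi, A transplantation theorem for Jacobi series in weighted Hardy spaces, Adv. Math. 184 (2004), 177--206.
\bibitem{mu} B. Muckenhoupt, Transplantation theorems and multiplier theorems for Jacobi series, Mem. Amer. Math. Soc. 64 (1986), no.~356.
\bibitem{ms} B. Muckenhoupt and E. M. Stein, Classical expansions and their relation to conjugate harmonic functions, Trans. Amer. Math. Soc. 118 (1965), 17--92.
\bibitem{st} J.-O. Str\"omberg and A. Torchinsky, Weighted Hardy Spaces, Lecture Notes in Math. 1381, Springer, 1989.
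\bibitem{sz} G. Szeg\H{o}, Orthogonal Polynomials, 4th ed., Amer. Math. Soc. Colloq. Publ. 23, 1975.
\end{thebibliography}
\end{document}
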